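\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}

\begin{document}

\title[Low-degree APN polynomials]{Low-degree almost perfect nonlinear polynomials over finite fields of odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A function on a finite field $\FF_q$ is almost perfect nonlinear (APN) if the largest fibre of its nontrivial difference maps has size two. For $q$ a power of an odd prime $p$, we determine all APN polynomials whose degree is prime to $p$ and at most $q^{1/9}/2$. They are the cubics and, for $p=5$, the polynomials equivalent to certain monomials $X^{(5^k+1)/2}$. This gives a complete classification of the exceptional APN monomials in odd characteristic, that is, of the monomials that are APN on infinitely many extensions of $\FF_p$. The proof finds absolutely irreducible components of associated varieties from their rational branches. The same method restricts the degree of an arbitrary exceptional APN polynomial.
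\end{abstract}

\maketitle

\section{Introduction and Results}

Throughout, $p$ is an odd prime and $q=p^h$. The \emph{differential uniformity} of a function $f:\FF_q\to\FF_q$ is the largest size of a fibre of the maps
\[
x\mapsto f(x+\epsilon)-f(x),\qquad \epsilon\in\FF_q^*.
\]
The function is \emph{planar} if this number is $1$ and \emph{almost perfect nonlinear} (APN) if it is $2$. Small differential uniformity is a design criterion for block ciphers~\cite{Nyb1994}. Several families of APN monomials in odd characteristic were found in~\cite{HelRonSan1999,DobEtAl2003}, and~\cite{Pot2016} surveys the subject.

In most of these families the exponent grows with the field. Two are different. Helleseth, Rong, and Sandberg~\cite{HelRonSan1999} showed that $X^3$ is APN on $\FF_q$ for $p\ge5$, and that $X^{(5^k+1)/2}$ is APN on $\FF_{5^h}$ if $\gcd(k,2h)=1$. Call a polynomial \emph{affine} if each of its nonconstant monomials has degree a power of~$p$. Adding an affine polynomial does not change the differential uniformity. Our main result says that these two families account for all APN polynomials of small degree prime to~$p$.

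\begin{theorem}
\label{thm:main}
Let $f\in\FF_q[X]$ have degree $d\le q^{1/9}/2$, where $p\nmid d$. Then $f$ is APN on $\FF_q$ if and only if one of the following holds:
\begin{enumerate}
\item $d=3$;
\item $p=5$, $d=(5^k+1)/2$ with $\gcd(k,2h)=1$, and $f=a(X+b)^d+L(X)$ for some $a\in\FF_q^*$, some $b\in\FF_q$, and some affine $L\in\FF_q[X]$.
\end{enumerate}
\end{theorem}

A polynomial in $\FF_q[X]$ is an \emph{exceptional} APN polynomial if it is APN on infinitely many extensions of $\FF_q$.

\begin{corollary}
\label{cor:polynomials}
The exceptional APN polynomials in $\FF_q[X]$ of degree prime to $p$ are precisely those in {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:main}.
\end{corollary}

Since $X^{d}$ and $X^{pd}$ have the same differential uniformity, no restriction on the degree remains for monomials.

\begin{corollary}
\label{cor:monomials}
The monomial $X^d$ is an exceptional APN polynomial over $\FF_p$ if and only if, for some $j\ge0$, either $p\ge5$ and $d=3p^j$, or $p=5$ and $d=5^j(5^k+1)/2$ with $k$ odd. In particular, there is no exceptional APN monomial in characteristic three.
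\end{corollary}

There are four classification problems of this kind for monomials, according to whether one asks for planar or APN functions and whether the characteristic is even or odd. In characteristic two, the APN case was settled by Hernando and McGuire~\cite{HerMcG2011} and the planar case by M\"uller and Zieve~\cite{MulZie2015}. In odd characteristic, the planar case was settled by Leducq~\cite{Led2015} and Zieve~\cite{Zie2015}. Corollary~\ref{cor:monomials} settles the fourth, for which we know of no earlier classification. The closest result to Theorem~\ref{thm:main} is due to Caullery, Schmidt, and Zhou~\cite{CauSchZho2016}, who found the possible leading terms of exceptional planar polynomials of degree prime to~$p$. Theorem~\ref{thm:main} also determines the lower terms.

We do not obtain a full classification of the polynomials whose degree is divisible by $p$. Examples arise by composing those in Theorem~\ref{thm:main} with affine permutation polynomials. We can, however, restrict the degree. After subtracting an affine polynomial, we may assume that it is not a power of~$p$.

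\begin{proposition}
\label{pro:degree}
Let $f\in\FF_q[X]$ be APN on $\FF_q$, of degree $d\le q^{1/9}/2$ not a power of $p$. Let $d_0$ be the largest divisor of $d$ that is prime to $p$. Then $d_0=3$, or $d_0=p^k+1$ for some $k\ge0$, or $p\in\{3,5\}$ and $d_0=(p^k+1)/2$ for some odd~$k$.
\end{proposition}

Our starting point is the method by which Bartoli and Schmidt~\cite{BarSch2019} classified planar polynomials of small degree in characteristic two. They rescale the variables until a simple branch defined over $\FF_q$ becomes visible. Such a branch lies on an absolutely irreducible component over $\FF_q$, and this component has too many rational points. In our problem one such component is allowed, because two points may lie in a fibre. We therefore apply the idea to triples of points, and we keep track of the branches by counting fixed points of Frobenius elements, as in the theory of exceptional covers~\cite{GurTucZie2007}.

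Several other ingredients have precedents. The passage to the leading term appears in~\cite{AubMcGRod2010,CauSchZho2016}. The use of B\'ezout's theorem in Lemma~\ref{lem:wild} follows~\cite{JanMcGWil1995,HerMcG2011,Led2015}, and the count of singular points there is a simple case of Stepanov's method. The use of Chebyshev factors and of Lucas's theorem in Lemma~\ref{lem:monomial} follows Zieve~\cite{Zie2015}. We locate these factors with a differential equation, and we remove the lower terms of $f$ by studying how critical values deform. Through a theorem of Jones~\cite{Jon2002}, the proof depends on the classification of finite simple groups.

\section{Proof strategy}

This section turns the APN property into a condition on fixed points and transfers that condition to the leading term of $f$. Write $f=\sum_{j=0}^dA_jX^j$ with $A_d\ne0$, put
\[
D_j(X)=(X+1)^j-(X-1)^j,
\]
and define
\begin{equation}
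F(T,X)=T^d\left[f\Big(\frac{X+1}{T}\Big)-f\Big(\frac{X-1}{T}\Big)\right]=\sum_{j=1}^dA_jT^{d-j}D_j(X).   \label{eqn:F}
\end{equation}
The differential uniformity of $f$ is the largest size of a fibre of the maps $x\mapsto F(t,x)$ with $t\in\FF_q^*$. The total degree of $F$ is less than $d$. If $f'$ is not constant, then $\partial F/\partial X\ne0$.

We use the following counting lemma several times.

\begin{lemma}
\label{lem:average}
Let $J$ be a group of permutations of a finite set, and let $\sigma$ be a permutation that permutes the orbits of $J$. Then the average number of fixed points of the elements of $\sigma J$ is the number of orbits fixed by $\sigma$.
\end{lemma}
\begin{proof}
A point in an orbit $O$ is fixed by a proportion $1/|O|$ of $\sigma J$ if $\sigma(O)=O$, and by no element of $\sigma J$ otherwise.
\end{proof}

Call a field $K\supseteq\FF_q$ \emph{regular} if $\FF_q$ is algebraically closed in $K$. Let $K$ be regular, let $P\in K[X]$ satisfy $P'\ne0$, and let $Z$ be an indeterminate. A \emph{Frobenius element} for $P$ is an automorphism of the separable closure of $K(Z)$ that fixes $K(Z)$ and acts on $\Fbar$ by $x\mapsto x^q$. These elements form a coset of the group of automorphisms fixing $\Fbar K(Z)$, and they permute the roots of $P(X)-Z$. A tuple of roots is fixed by some Frobenius element if and only if it generates a regular field over~$K$.

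By Lemma~\ref{lem:average}, a Frobenius element fixes one root on average. By the same lemma, the average number of fixed ordered pairs of distinct roots is an integer $c(P)$. For $K=\FF_q$, this integer is the number of absolutely irreducible factors over $\FF_q$ of $(P(X)-P(Y))/(X-Y)$.

We call $P$ \emph{admissible} if no Frobenius element fixes more than two roots. It has \emph{type~$1$} if every Frobenius element fixes exactly one root, and \emph{type~$2$} if every Frobenius element fixes either zero or two roots.

\begin{lemma}
\label{lem:types}
An admissible polynomial $P$ has type $1$ or type $2$. In the second case $c(P)=1$.
\end{lemma}
\begin{proof}
Let $\pi_i$ be the proportion of Frobenius elements fixing exactly $i$ roots. Then $\pi_1+2\pi_2=1$, and $2\pi_2=c(P)$ is an integer. Hence $\pi_1=1$, or else $\pi_1=0$ and $c(P)=1$.
\end{proof}

From now on we regard $F$ as a polynomial in $X$ over $\FF_q(T)$.

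\begin{proposition}
\label{pro:Weil}
Suppose that $f$ is APN on $\FF_q$, that $d\le q^{1/9}/2$, and that $f'$ is not constant. Then $F$ is admissible.
\end{proposition}
\begin{proof}
Otherwise there are distinct roots $x_1,x_2,x_3$ of $F-Z$ such that $\FF_q(T,x_1,x_2,x_3)$ is regular. Then $(T,x_1,x_2,x_3)$ is the generic point of an absolutely irreducible surface $S$ over $\FF_q$. This surface is a component of
\[
F(T,X_1)=F(T,X_2)=F(T,X_3),
\]
so its degree $\Delta$ is at most $d^2$. By~\cite[Theorem~7.1]{CafMat2006}, an absolutely irreducible affine surface of degree $\Delta$ over $\FF_q$ with $q>6\Delta^2$ has at least
\[
q^2-(\Delta-1)(\Delta-2)q^{3/2}-5\Delta^{13/3}q
\]
rational points. Each of the four hyperplanes $T=0$ and $X_i=X_j$ contains at most $\Delta q$ rational points of $S$. Since $q\ge(2d)^9$, some rational point of $S$ lies on none of them. This point gives a fibre of size at least three.
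\end{proof}

The next proposition is our main tool. Its proof lifts the simple branches visible at $T=0$.

\begin{proposition}
\label{pro:tool}
Suppose that $f$ is APN on $\FF_q$, that $d\le q^{1/9}/2$, and that $p\nmid d$. Then $F$ and $D_d$ both have type $2$.
\end{proposition}
\begin{proof}
Clearly $d\ge2$, so $F$ is admissible. It has degree $d-1$ in $X$, with constant leading coefficient $2dA_d$.

Suppose that $F$ has type $1$, and let $t,z\in\FF_q$. Choose a valuation of $\FF_q(T,Z)$ with residue field $\FF_q$ under which $T$ and $Z$ reduce to $t$ and $z$, and extend it to the separable closure. Its decomposition group contains a Frobenius element, and this element fixes a root of $F-Z$. The root is integral, and its residue is an element $x\in\FF_q$ with $F(t,x)=z$. So all maps $x\mapsto F(t,x)$ are permutations and $f$ is planar, a contradiction. Hence $F$ has type~$2$.

Let $M$ be the separable closure of $\FF_q(Z)$. The polynomial $F(0,X)-Z=A_dD_d(X)-Z$ has $d-1$ distinct roots in $M$. By Hensel's lemma they lift uniquely to the roots of $F-Z$, which therefore lie in $M[[T]]$. A Frobenius element for $A_dD_d$ acts on $M((T))$ coefficientwise. It thus induces a Frobenius element for $F$ with the same number of fixed roots. Hence $D_d$ has type $2$.
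\end{proof}

Finally we record two known results. The first is a special case of the criterion in~\cite[Lemma~2.3]{BarSch2019}, and the second is Lucas's theorem.

\begin{lemma}
\label{lem:branch}
A plane curve over $\FF_q$ with a nonsingular $\FF_q$-rational point has an absolutely irreducible component defined over $\FF_q$.
\end{lemma}

\begin{lemma}
\label{lem:Lucas}
The binomial coefficient $\binom Ni$ is nonzero modulo $p$ if and only if no base-$p$ digit of $i$ exceeds the corresponding digit of $N$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

Let $d\ge2$ be prime to $p$, and put $n=d-1$ and $D=D_d$. In the first part of the proof we assume only that $D$ has type $2$, and we determine~$d$. We write $\mu_m$ for the group of $m$-th roots of unity in $\Fbar$.

Define
\[
\Psi(X,Y,U)=(X+U)^d-(X-U)^d-(Y+U)^d+(Y-U)^d,
\]
so that $\Psi(X,Y,1)=D(X)-D(Y)$. If $d$ is odd, then
\[
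\Phi=\frac{\Psi}{U(X-Y)(X+Y)}
\]
is a form of degree $n-2$, and
\begin{equation}
\Phi(X,Y,0)=2d\,\frac{X^n-Y^n}{X^2-Y^2}.   \label{eqn:infinity}
\end{equation}
Since $D'\ne0$, it follows that $\Psi$ is squarefree in this case.

\begin{lemma}
\label{lem:first}
The integer $d$ is odd, $\Phi$ has no absolutely irreducible factor over $\FF_q$, and $p-1$ does not divide $n$. In particular $p\ge5$.
\end{lemma}
\begin{proof}
The polynomial $D$ has $n$ distinct roots, namely the solutions of $((X+1)/(X-1))^d=1$. They lift to the roots of $D-Z$ in $\Fbar[[Z]]$. Letting the $q$-th power map act on coefficients, we obtain a Frobenius element that fixes as many roots as $D$ has in $\FF_q$. If $d$ is even, then $D(-X)=-D(X)$ and this number is odd, contrary to type $2$.

So $d$ is odd and $X+Y$ divides $D(X)-D(Y)$. Since $c(D)=1$, the form $\Phi$ has no absolutely irreducible factor over $\FF_q$.

If $p-1$ divides $n$, then $D(1)=2^d=2=D(0)$ and $D'(1)=d\,2^n\ne0$. Thus $(1:0:1)$ is a nonsingular point of $\Phi=0$, contradicting Lemma~\ref{lem:branch}. As $n$ is even, this also excludes $p=3$.
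\end{proof}

\begin{lemma}
\label{lem:wild}
The prime $p$ does not divide $n$.
\end{lemma}
\begin{proof}
Suppose that $n=Qe$, where $Q>1$ is a power of $p$ and $p\nmid e$. Then $e$ is even and not divisible by $p-1$. By Lemma~\ref{lem:first}, every irreducible factor of $\Phi$ over $\FF_q$ splits over $\Fbar$ into $s\ge2$ conjugates. Taking $\lfloor s/2\rfloor$ of them each time, we get a factorisation $\Phi=VW$ in which $\deg V$ lies between $(n-2)/3$ and $(n-2)/2$. Let $I$ be the sum of the intersection multiplicities of $V$ and $W$. By B\'ezout's theorem,
\begin{equation}
4I\ge\tfrac89(n-2)^2.   \label{eqn:Bezout}
\end{equation}
We contradict this by examining the singular points of $\Psi=0$.

Use the coordinates
\[
(x_1,x_2,x_3,x_4)=(X+U,\;U-X,\;-Y-U,\;Y-U)
\]
on the plane $\sum x_i=0$. Then $\Psi=\sum x_i^d$, and the three linear factors removed from $\Psi$ define the lines $x_1+x_i=0$. A point is singular if and only if all $x_i^e$ are equal. We may then take $x_4=1$ and $x_i\in\mu_e$.

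For an even divisor $\ell$ of $e$, let $N(\ell)$ be the number of points of the plane with all coordinates in $\mu_\ell$. We claim that
\begin{equation}
N(\ell)\le \ell(\ell+1)/2.   \label{eqn:N}
\end{equation}
Let $\rho(s)$ be the number of $a\in\mu_\ell$ with $s-a\in\mu_\ell$. Every such $a$ is a multiple root of
\[
X^{\ell+1}+(s-X)^{\ell+1}-s.
\]
This polynomial has degree at most $\ell$. It is nonzero for $s\ne0$, since $p-1\nmid\ell$ and so $\ell+1$ is not a power of $p$. Hence $\rho(s)\le\ell/2$ for $s\ne0$. As $\rho(0)=\ell$ and $\sum_s\rho(s)=\ell^2$, we obtain
\[
\ell N(\ell)=\sum_s\rho(s)^2\le\ell^2+\tfrac{\ell}{2}(\ell^2-\ell),
\]
which is~\eqref{eqn:N}.

At a singular point, replace $x_i$ by $x_i+\epsilon_i$ for $i\le3$, where $\epsilon_1+\epsilon_2+\epsilon_3=0$. Then $\Psi$ becomes
\[
e\sum_{i=1}^3x_i^{1-Q}\epsilon_i^Q+e\sum_{i=1}^3x_i^{-Q}\epsilon_i^{Q+1}+(\text{terms of degree at least $2Q$}).
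\]
The part of degree $Q+1$ is nonzero and squarefree. Indeed, at a repeated zero the three numbers $(\epsilon_i/x_i)^Q$ would be equal, which is impossible because $x_1+x_2+x_3\ne0$. The part of degree $Q$ is $\Lambda^Q$ for a linear form $\Lambda$. This form vanishes exactly when all $x_i$ lie in $\FF_Q$, that is, in $\mu_\ell$ for $\ell=\gcd(e,Q-1)$.

If $\Lambda=0$, the point is an ordinary singularity of multiplicity $Q+1$, so it contributes at most $(Q+1)^2/4$ to $I$.

If $\Lambda\ne0$, it contributes at most $Q$. To see this, suppose that $\Psi=GH$, where the tangent cones of $G$ and $H$ are multiples of $\Lambda^a$ and $\Lambda^b$ with $1\le a\le b$. The part of $\Psi$ of degree $Q+1$ is divisible by $\Lambda^a$ and is squarefree. Hence $a=1$ and $b=Q-1$, and $\Lambda$ does not divide the part of $H$ of degree $Q$. Along the smooth branch $G=0$ the form $\Lambda$ vanishes to order at least $2$, so $H$ vanishes to order exactly $Q$. Now apply this with $\{G,H\}=\{V,\Psi/V\}$.

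If $e=2$, there are three singular points. Each lies on two of the removed lines, and so is an ordinary point of multiplicity $Q-1$ on $\Phi=0$. Thus $4I\le3(Q-1)^2$, contradicting~\eqref{eqn:Bezout}.

Let $e\ge4$. Since $p-1\nmid e$, either $Q\ge7$ or $e\ge6$, so that $n\ge28$. If $\ell=e$, then $e$ is a proper divisor of $Q-1$. Hence $Q\ge11$, and~\eqref{eqn:N} gives
\[
4I\le N(e)(Q+1)^2\le\tfrac58\big(\tfrac{12}{11}\big)^2n^2<\tfrac34n^2.
\]
If $\ell<e$, then $\ell\le e/2$, and~\eqref{eqn:N} gives
\begin{align*}
4I&\le N(\ell)(Q+1)^2+4QN(e)\\
&\le\left[\frac18\Big(1+\frac2e\Big)\Big(1+\frac1Q\Big)^2+\frac2Q\Big(1+\frac1e\Big)\right]n^2<\tfrac34n^2.
\end{align*}
For the last inequality it suffices to check $(Q,e)=(5,6)$ and $(7,4)$. Since $\frac34n^2<\frac89(n-2)^2$ for $n\ge28$, both cases contradict~\eqref{eqn:Bezout}.
\end{proof}

By Lemma~\ref{lem:wild}, the degree of $D$ is prime to $p$ and $D'=dD_n$ is squarefree. We next describe the admissible polynomials with these two properties. Let $C_r$ be the Chebyshev polynomial, defined by
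\[
C_r\Big(\frac{y+y^{-1}}2\Big)=\frac{y^r+y^{-r}}2.
\]
We need the following theorem of Jones~\cite{Jon2002}. A primitive group $G$ of degree $r$ that contains an $r$-cycle satisfies one of the following:
\begin{enumerate}
\item[(a)] $r$ is prime and $G\le\mathrm{AGL}_1(r)$;
\item[(b)] $G$ is symmetric or alternating;
\item[(c)] $\mathrm{PGL}_m(\ell)\le G\le\mathrm{P\Gamma L}_m(\ell)$, acting on $r=(\ell^m-1)/(\ell-1)$ points;
\item[(d)] $G$ is $\mathrm{PSL}_2(11)$, $M_{11}$, or $M_{23}$, with $r=11$, $11$, or $23$.
\end{enumerate}

\begin{lemma}
\label{lem:factors}
Let $K$ be regular and let $P\in K[X]$ be admissible, of degree prime to $p$, with $P'$ squarefree. If $P=A\circ B$ over $K$, then $A$ and $B$ have the same three properties. If $P$ is indecomposable over $K$ of degree $r\ge3$, then $r$ is a prime with $r\ge5$, and $P=\lambda_1\circ C_r\circ\lambda_2$ for polynomials $\lambda_1,\lambda_2$ of degree one over the algebraic closure of $K$.
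\end{lemma}
\begin{proof}
Let $G$ be the geometric monodromy group of $P$. The inertia group at $Z=\infty$ is a cyclic subgroup of $G$ that permutes the roots of $P-Z$ regularly.

Suppose that $P=A\circ B$. Only admissibility needs proof. A Frobenius element for $B$ fixing three roots is also one for $P$, so $B$ is admissible. Let $J$ be the subgroup of order $\deg B$ of the inertia group. Its orbits are the fibres of $B$ above the roots of $A-Z$. If a Frobenius element $\sigma$ fixes three of these roots, then by Lemma~\ref{lem:average} some element of $\sigma J$ fixes three roots of $P-Z$. So $A$ is admissible.

Now let $P$ be indecomposable. The blocks of $G$ are orbits of subgroups of the cyclic inertia group, so $G$ has at most one block system for each block size. Every such system is therefore invariant under the Galois group over $K(Z)$. By L\"uroth's theorem, a nontrivial one would give a decomposition over $K$. Hence $G$ is primitive.

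A Frobenius element $\sigma$ normalises $G$, and every element of $\sigma G$ is induced by a Frobenius element. If $G$ is symmetric, or is as in (d), then $G$ is its own normaliser in the symmetric group, and $\sigma G$ contains the identity. If $G$ is alternating and $r\ge5$, then $\sigma G$ contains the identity or a transposition. In case (c), the normaliser lies in $\mathrm{P\Gamma L}_m(\ell)$, so $\sigma G$ contains a field automorphism. In all these cases some element of $\sigma G$ has at least three fixed points.

Since $P'$ is squarefree, the inertia groups above the finite critical values have order two. So $G$ is not alternating of degree $3$ or $4$, and we are left with case (a) and $r\ge5$. An involution in $\mathrm{AGL}_1(r)$ has exactly one fixed point. Hence $P$ has two critical values, each with $(r-1)/2$ critical points. After linear changes we have $P^2-1=(X^2-1)S^2$ for a polynomial $S$. With $X=(y+y^{-1})/2$, the Laurent polynomial $P+S\cdot(y-y^{-1})/2$ is a unit, and the substitution $y\mapsto y^{-1}$ inverts it. It therefore equals $\pm y^{\pm r}$, and $P=\pm C_r$.
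\end{proof}

We can now determine $d$.

\begin{lemma}
\label{lem:monomial}
Either $d=3$, or $p=5$ and $d=(5^k+1)/2$ with $\gcd(k,2h)=1$.
\end{lemma}
\begin{proof}
Suppose that $d\ge5$. Since $D$ is even, we can write $D=A(R(X^2))$, where $R$ is indecomposable over $\FF_q$ of degree $r\ge2$. As $D'$ is squarefree, $R'(0)\ne0$. If $r=2$, then $\Phi(X,Y,1)$ has an absolutely irreducible factor $X^2+Y^2+c$ with $c\in\FF_q^*$, contradicting Lemma~\ref{lem:first}. So Lemma~\ref{lem:factors} shows that $r\ge5$ is prime. Working over $\Fbar$, we may assume that $R(w)=C_r(s)$, where $s$ is a polynomial of degree one in $w$.

Both $(X+1)^d$ and $(X-1)^d$, and hence $D$, satisfy
\[
(X^2-1)D''-2nXD'+dnD=0.
\]
Evaluating at a square root of a zero $w$ of $R'$ gives
\[
4w(w-1)\,A'(R(w))\,R''(w)=-dn\,A(R(w)).
\]
Here $A'(R(w))\ne0$, because $D'$ is squarefree. Thus, among the zeros of $R'$, the number $w(w-1)R''(w)$ depends only on $R(w)$. On the other hand,
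\[
(s^2-1)C_r''+sC_r'=r^2C_r.
\]
It follows that $w(w-1)/(s^2-1)$ is constant on each of the two sets of $(r-1)/2$ critical points of $R$ with a common critical value.

For $r\ge7$, this forces the quadratics $w(w-1)$ and $s^2-1$ to be proportional. For $r=5$, the two sets consist of the zeros of $4s^2+2s-1$ and of $4s^2-2s-1$. So $w(w-1)$ lies in the span of $s^2-1$ and either one of these. The three quadratics are linearly independent since $p\ne3$, and the same conclusion follows. Therefore $s=\pm(2w-1)$ and $R(X^2)=\pm C_{2r}(X)$.

For every $j$ we have
\begin{equation}
D_j\Big(\frac{y+y^{-1}}2\Big)=\frac{(y+1)^{2j}-(y-1)^{2j}}{(2y)^j}=2^{1-j}\sum_{i\text{ odd}}\binom{2j}{i}y^{i-j}.   \label{eqn:Laurent}
\end{equation}
For $j=d$ this is a Laurent polynomial in $y^{2r}$. Hence all odd $i$ with $\binom{2d}i\not\equiv0\pmod p$ are congruent modulo $2r$. We apply Lemma~\ref{lem:Lucas}. The last base-$p$ digit of $2d$ is neither $0$ nor $2$, since $p\nmid dn$. It is less than $3$, since otherwise $i=1$ and $i=3$ would both occur. So it is~$1$. If $2d-1$ were not a power of $p$, there would be powers $Q,Q'>1$ of $p$, possibly equal, such that $1$, $Q$, $Q'$, and $Q+Q'+1$ all occur. This gives $1\equiv3\pmod{2r}$, which is false. Hence $2d=p^k+1$ for some~$k$.

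If $\zeta\in\mu_n\cap\FF_q$ and $\zeta\ne\pm1$, then $(\zeta:1:0)$ is a nonsingular point of $\Phi=0$ by~\eqref{eqn:infinity}. So Lemmas~\ref{lem:branch} and~\ref{lem:first} give $\gcd(n,q-1)=2$. With $g=\gcd(k,h)$, the number $(p^g-1)/2$ divides both $n=(p^k-1)/2$ and $q-1$. Hence $p=5$ and $g=1$. Finally $k$ is odd, since otherwise $4$ would divide both $n$ and $q-1$.
\end{proof}

It remains to deal with the lower terms of $f$. Note from~\eqref{eqn:Laurent} that, if $p=5$ and $d=(5^k+1)/2$, then $D$ is a constant multiple of $C_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The difference maps of a cubic are quadratic for $p\ge5$, so cubics are APN. The polynomials in (2) are APN by~\cite{HelRonSan1999}. Indeed $\gcd(n,q^2-1)=2$ there, so $C_n(x)=C_n(x')$ with $x,x'\in\FF_q$ holds exactly when $x'=\pm x$.

Conversely, let $f$ be APN and $d\ne3$. By Proposition~\ref{pro:tool} and Lemma~\ref{lem:monomial}, we have $p=5$ and $d=(5^k+1)/2$ with $k\ge3$ and $\gcd(k,2h)=1$. Thus $n/2$ is odd and at least $31$. Scale $f$ to be monic, translate $X$ to remove the term of degree $d-1$, and delete all affine terms. We must show that now $f=X^d$. Suppose not, and let $j<d$ be largest with $A_j\ne0$. Then $2\le j\le n-1$, and $j$ is not a power of $5$.

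We first show that there is a divisor $m$ of $n$ with $n/m\ge11$ such that
\begin{equation}
\text{for $y\in\mu_{2n}\setminus\mu_{2m}$, the value $D_j\Big(\frac{y+y^{-1}}2\Big)$ depends only on $y^{n/2}$.}   \label{eqn:classes}
\end{equation}
The critical points of $F(0,X)=D$ are the $n-1$ distinct numbers $x=(y+y^{-1})/2$ with $y\in\mu_{2n}\setminus\{\pm1\}$. Each lifts to a unique critical point $\tilde x\in\Fbar[[T]]$ of $F$. In particular $\partial F/\partial X$ is squarefree. By~\eqref{eqn:F} we have $\tilde x\equiv x\pmod{T^{d-j}}$, and so
\begin{equation}
F(T,\tilde x)\equiv D(x)+A_jT^{d-j}D_j(x)\pmod{T^{d-j+1}}.   \label{eqn:critical}
\end{equation}

Decompose $F$ completely over $\FF_q(T)$, and let $R$ be the leftmost factor of odd degree $r>1$. By Lemma~\ref{lem:factors}, and since $4\nmid n$, we have
\[
F=A\circ R\circ B,\qquad \deg A\le2,
\]
where $r$ is prime and $R$ has exactly two critical values. Put $m=\deg B$, so that $rm$ equals $n$ or $n/2$. The order of $5$ modulo $r$ divides the odd number $k$. So $5$ is a square modulo $r$, whence $r\equiv\pm1\pmod5$ and $r\ge11$.

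Take $B$ and $R\circ B$ to be monic with zero constant term. As $p\nmid n$, a right factor of given degree normalised in this way is unique. Its coefficients are polynomials over $\FF_p$ in those of $F/(2d)$. Hence $A$, $R$, and $B$ have coefficients in $\FF_q[T]$. At $T=0$, the polynomial $B$ reduces to a linear function of $C_m$, and $R\circ B$ reduces to $\lambda\circ C_{rm}$ with $\deg\lambda=1$. The two critical values of $R$ reduce to $\lambda(\pm1)$. If $\deg A=2$, the critical point of $A$ reduces to $\lambda(0)$.

For $y\notin\mu_{2m}$, the point $\tilde x$ is not critical for $B$. So $R(B(\tilde x))$ is a critical value of $R$ or the critical point of $A$. These elements have distinct reductions. Therefore $F(T,\tilde x)$ is determined by $C_{rm}(x)$, and hence by $y^{n/2}$. Together with~\eqref{eqn:critical}, this proves~\eqref{eqn:classes}.

Put $N=2j$, and for odd $i\in\mathbb Z$ let $c_i\in\FF_5$ be the residue of $\binom Ni$. By~\eqref{eqn:Laurent} and~\eqref{eqn:classes}, we can subtract a polynomial in $y^{n/2}$ from $\sum_ic_iy^{i-j}$ so that the difference vanishes on $\mu_{2n}\setminus\mu_{2m}$. This difference is annihilated by $y^{2m}-1$ modulo $y^{2n}-1$, so its coefficients have period $2m$. Call an odd integer $i$ \emph{good} if $n/2$ does not divide $i-j$. Since $c_i=0$ for $|i-j|\ge n-1$, we obtain elements $b_i$, depending only on $i$ modulo $2m$, such that
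\[
c_i=b_i\qquad\text{for all good $i$ with $j-n\le i\le j+n+1$.}
\]

The binomial coefficients satisfy
\begin{equation}
(i+1)(i+2)\,c_{i+2}=(N-i)(N-i-1)\,c_i.   \label{eqn:recurrence}
\end{equation}
An odd residue class modulo $2m$ has $n/m\ge11$ members in $[j-n,j+n)$, and these cover every residue modulo $5$ at least twice. There are only four odd $i$ in this interval for which $i$ or $i+2$ is not good. So, within each class, \eqref{eqn:recurrence} holds with $b_{i+2}$ and $b_i$ in place of $c_{i+2}$ and $c_i$ for at least three residues of $i$ modulo~$5$. The two sides are polynomials in $i$ of degree at most two, so they coincide. It follows that all $b_i$ have a common value $b$, and that $b\ne0$ implies $N\equiv-1\pmod5$.

Suppose that $b\ne0$. One of $j+n-2$ and $j+n-1$ is odd and good, so $c_i\ne0$ for this $i$. This forces $j=n-1$. But then $N=5^k-3\not\equiv-1\pmod5$.

Hence $b=0$, and $c_i\ne0$ implies $i-j\in\{0,\pm n/2\}$. Let $Q$ be the largest power of $5$ dividing $j$. Then $Q<j$, and $c_Q\ne0$ by Lemma~\ref{lem:Lucas}, so $j=Q+n/2$. As $5\nmid n$, we get $Q=1$ and $N=(5^k+3)/2\equiv4\pmod5$. Thus $c_3\ne0$, although $3-j=2-n/2$ is not in $\{0,\pm n/2\}$. This contradiction completes the proof.
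\end{proof}

Corollaries~\ref{cor:polynomials} and~\ref{cor:monomials} follow by applying Theorem~\ref{thm:main} over sufficiently large extensions. The parameters $a$ and $b$ lie in the ground field, because they are determined by the two top coefficients of $f$.

\section{Proof of Proposition~\ref{pro:degree}}

The difficulty when $p\mid d$ is that the branches at $T=0$ need not be simple. We treat them in clusters.

Delete the affine terms of $f$, and replace $f$ by its $p$-th root for as long as it is a $p$-th power. This changes neither $d_0$ nor the APN property, and it does not increase $d$. Now $f'$ is not constant, so $F$ is admissible by Proposition~\ref{pro:Weil}. Write $d=Qd_0$, so that $F(0,X)=A_dD_{d_0}(X^Q)$.

Let $M$ be the separable closure of $\FF_q(Z)$, and let $\theta\in M$ run through the roots of $A_dD_{d_0}(X)-Z$. By Hensel's lemma, $F-Z$ has a unique monic factor $F_\theta\in M[[T]][X]$ reducing to $X^Q-\theta$. The extension $M/\FF_q(\theta)$ is separable, so $\theta$ is not a $p$-th power in $M$. Hence $X^Q-\theta$ is irreducible over $M$, and $F_\theta$ is irreducible over $M((T))$. The absolute Galois group $J$ of $M((T))$ is therefore transitive on the roots of each $F_\theta$.

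Suppose that a Frobenius element for $A_dD_{d_0}$ fixes three of the roots $\theta$. Let it act on $M((T))$ coefficientwise, and extend it to an automorphism $\sigma$ of the separable closure of $M((T))$. Then $\sigma$ fixes three orbits of $J$ on the roots of $F-Z$. By Lemma~\ref{lem:average}, some element of $\sigma J$ fixes at least three roots. This element restricts to a Frobenius element for $F$, which is impossible. Hence $D_{d_0}$ is admissible.

If $D_{d_0}$ has type $2$, then Lemma~\ref{lem:monomial} gives $d_0=3$, or $p=5$ and $d_0=(5^k+1)/2$ with $k$ odd. If it has type $1$, then it permutes $\FF_q$ by the argument in the proof of Proposition~\ref{pro:tool}, and so $X^{d_0}$ is planar on $\FF_q$. Zieve~\cite{Zie2015} proved that a planar monomial $X^{d_0}$ on $\FF_q$ with $p\nmid d_0$ and $(d_0-1)^4\le q$ has $d_0=p^k+1$, or $p=3$ and $d_0=(3^k+1)/2$ with $k$ odd. This proves the proposition.

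\end{document}
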